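\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mD}{\mathcal D}
\newcommand{\cC}{c\mathcal C}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title[Discreteness of the Steklov spectrum on forms]
{A short proof of discreteness of the Steklov spectrum on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin proved that the Dirichlet-to-Neumann map $\Lambda$ on coclosed
forms on the boundary of a compact orientable $n$-manifold is self-adjoint
and has compact resolvent. We give a short proof in which no Neumann problem
is solved. Conjugating a harmonic form twice returns the original form up to
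sign, and for this reason $\Lambda$ in degree $n-2-p$ supplies a parametrix
for $\Lambda$ in degree $p$. The only estimate on $\Lambda$ that we need is
that it loses at most one derivative. We also identify the domain of
$\Lambda$ and give short proofs of Karpukhin's two eigenvalue inequalities.
\end{abstract}

\maketitle

\section{Introduction}

On a compact Riemannian manifold $M$ with smooth boundary, the
Dirichlet-to-Neumann map $\mD$ takes the boundary values of a harmonic
function to its outer normal derivative. The eigenvalues of $\mD$ are known as
\emph{Steklov eigenvalues}. Two extensions of this spectrum to differential
forms are in common use, see the survey~\cite[Section~7]{CGGS}. One comes from
an elliptic operator $L$ of Raulot and Savo~\cite{RS}. The other comes from an
operator $\Lambda$, which Karpukhin~\cite{K} obtained by adapting a definition
of Belishev and Sharafutdinov~\cite{BS}. Since $\Lambda$ annihilates exact
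forms, it is not elliptic in positive degree. The basic theorem of~\cite{K}
says that its spectrum on coclosed forms is nevertheless discrete.

The purpose of this paper is to prove that theorem in a simpler way. The idea
is already visible on a simply connected plane domain. If $u,v$ are the
boundary values of conjugate harmonic functions and $s$ is the arclength, the
Cauchy--Riemann equations read $\mD u=\partial_s v$, $\mD v=-\partial_s u$.
Hence, up to an additive constant,
$$
u=-(\partial_s^{-1}\mD\,\partial_s^{-1})\,\mD u .
$$
Each $\partial_s^{-1}$ gains a derivative and $\mD$ loses at most one, so $u$
is one derivative smoother than $\mD u$. This gain is all that discreteness
requires. We show that the same identity holds for coclosed forms in every
dimension, up to an error of finite rank.

\section{Main results}

\subsection{Notations}
Throughout, $M$ is a smooth compact oriented Riemannian $n$-manifold with
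boundary $\Sigma\ne\varnothing$, and $0\leqslant p\leqslant n-1$. For $Y=M$ or
$\Sigma$, the symbols $\Omega^p(Y)\supset\cC^p(Y)\supset\mH^p(Y)$ stand for the
smooth $p$-forms, the coclosed ones, and those which are both closed and
coclosed. We write $i^*$ for the pull-back to $\Sigma$ and $i_n$ for the
contraction with the outer unit normal, and put
$\mH^p_N(M)=\mH^p(M)\cap\ker i_n$. Further, $b_p=\dim H^p_{\dR}(M)$, and $I_p$
is the rank of $i^*\colon H^p_{\dR}(M)\to H^p_{\dR}(\Sigma)$.

The $L^2$ product and norm, on $M$ or on $\Sigma$, are $(\cdot,\cdot)$ and
$\|\cdot\|$. Green's formula is then
\begin{equation}\label{Green}
(d\alpha,\beta)=(\alpha,\delta\beta)+(i^*\alpha,i_n\beta).
\end{equation}
The Hodge stars $*$ of $M$ and $\star$ of $\Sigma$ are related by the pointwise
identities
\begin{equation}\label{stars}
i^*(*\xi)=\pm\star i_n\xi,\qquad i_n(*\xi)=\pm\star i^*\xi .
\end{equation}
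Every sign $\pm$ in this paper depends only on $n$ and the degrees of the
forms. A linear operator on smooth forms on $\Sigma$ \emph{has order $m$} if it
extends to a bounded map of Sobolev spaces $H^s\to H^{s-m}$ for all
$s\in\mathbb R$. The extensions are denoted by the same letter.

\subsection{Definition and the main theorem}
Given $\phi\in\Omega^p(\Sigma)$, let
$$
\mL(\phi)=\{\omega\in\Omega^p(M)\mid
\Delta\omega=0,\ \delta\omega=0,\ i^*\omega=\phi\},
$$
and put $\Lambda\phi=i_nd\omega$, where $\omega\in\mL(\phi)$.
Proposition~\ref{order} below shows that this makes sense.

\begin{theorem}[Karpukhin {\cite[Theorem 2.3]{K}}]\label{main}
\leavevmode
\begin{itemize}
\item[(a)] The operator $\Lambda$ vanishes on exact forms and takes values in
$\cC^p(\Sigma)$. Its kernel in $\cC^p(\Sigma)$ is
$i^*\mH^p(M)\cap\cC^p(\Sigma)$, a space of dimension $I_p$.
\item[(b)] In the Hilbert space of coclosed $L^2$ forms, the closure of
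$\Lambda|_{\cC^p(\Sigma)}$ is non-negative and self-adjoint, with compact
resolvent and smooth eigenforms. Its domain is the space of coclosed $H^1$
forms. Thus the spectrum consists of eigenvalues
$0\leqslant\sigma^{(p)}_1\leqslant\sigma^{(p)}_2\leqslant\ldots$ of finite
multiplicity, which tend to infinity. (For $p=n-1$ the space is
finite-dimensional and the list is finite.)
\item[(c)] Let $\phi_1,\phi_2,\ldots$ be corresponding orthonormal eigenforms.
Then
$$
\sigma^{(p)}_k=
\max_{\substack{E\subset\cC^p(\Sigma)\\ \dim E=k-1}}\ \
\min_{\substack{0\ne\phi\in\cC^p(\Sigma),\ \phi\perp E\\
\hat\phi\in\Omega^p(M),\ i^*\hat\phi=\phi}}
\frac{\|d\hat\phi\|^2}{\|\phi\|^2},
$$
and this value is attained for
$E=\operatorname{span}(\phi_1,\ldots,\phi_{k-1})$, $\phi=\phi_k$,
$\hat\phi\in\mL(\phi_k)$.
\end{itemize}
\end{theorem}

\begin{remark}
The description of the domain is not stated in~\cite{K}. Also, the theorem is
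printed in the arXiv version of~\cite{K} with $\mH^p_N(M)$ in place of
$\mH^p(M)$. The formula in (a) is the one proved there
\cite[Proposition~3.12]{K}, and the subscript has to be dropped. Indeed, on
$\mathbb S^1\times[0,1]$ with the metric $e^{2\cos\theta}(d\theta^2+dt^2)$ one
has $I_1=1$ and $\mH^1_N=\mathbb R\,d\theta$, but $i^*d\theta$ is not
coclosed. Since $\mH^p_N(M)$ represents $H^p_{\dR}(M)$,
Proposition~\ref{kernel} shows that in general the kernel is the
\emph{orthogonal projection} of $i^*\mH^p_N(M)$ to $\cC^p(\Sigma)$.
\end{remark}

\subsection{Eigenvalue inequalities}
The two inequalities of~\cite{K} can be recovered with little extra work.
The operator of Raulot and Savo is $Lu=i_nd\omega$, where $\omega$ is the
solution of
\begin{equation}\label{RS}
\Delta\omega=0,\qquad i_n\omega=0,\qquad i^*\omega=u.
\end{equation}
By~\cite{RS}, it is a non-negative self-adjoint elliptic pseudodifferential
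operator of order one on $\Omega^p(\Sigma)$, with kernel $i^*\mH^p_N(M)$. We
use these facts only in Section~\ref{CT}. Let $\tilde\mu^{(p)}_k$ and
$\tilde\sigma^{(p)}_k=\sigma^{(p)}_{k+I_p}$ be the $k$-th positive eigenvalues
of $L$ and $\Lambda$. Let $\lambda'^{(p)}_k$ be the $k$-th eigenvalue of the
Hodge Laplacian on $\cC^p(\Sigma)$.

\begin{theorem}[{\cite[Theorem 2.5]{K}}]\label{comparison}
If $p\leqslant n-2$ and $k\geqslant1$, then
$\tilde\mu^{(p)}_k\leqslant\tilde\sigma^{(p)}_k$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.7]{K}}]\label{HPS}
If $p\leqslant n-2$ and $m,r\geqslant1$, then
$$
\tilde\sigma^{(p)}_m\,\tilde\sigma^{(n-2-p)}_r
\leqslant\lambda'^{(p)}_{I_p+m+r+b_{n-p-1}-1}.
$$
\end{theorem}

\subsection{Discussion}
The only earlier proof of Theorem~\ref{main} that we know is the original one;
the result is recalled, for instance, in~\cite{GKLP,CGGS,LX}. That proof
inverts $\Lambda$. It determines the image of $\Lambda$ from solvability
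theorems for two first order boundary value problems. It then invokes
existence and Sobolev estimates for the Neumann-type problem $\Delta\omega=0$,
$i^*\delta\omega=0$, $i_nd\omega=\psi$. Finally, it uses a weak formulation and
a coercivity inequality to add an $H^{-1/2}\to H^1$ estimate. Related Steklov
problems for Maxwell's equations in $\mathbb R^3$ are likewise treated through
a compact solution operator~\cite{CLM,LS}.

None of these steps occurs below. Apart from the trace theorem, the analysis
on $M$ is confined to the Helmholtz decomposition, a part of the
Hodge--Morrey--Friedrichs theorem on which~\cite{K} also rests. It serves only
to define $\Lambda$ and to bound it from \emph{above}. The bound from below,
which is the substance of the theorem, is then obtained by algebra and Hodge
theory on the closed manifold $\Sigma$.

The algebra has a history. Belishev and Sharafutdinov~\cite{BS} studied
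conjugate forms and the Hilbert transform $d\Lambda^{-1}$ (in their
normalisation of $\Lambda$), and showed that the rank of
$\Lambda\pm d\Lambda^{-1}d$ is a Betti number of $M$. Lemma~\ref{conjugate} is
a version of their result that does not mention $\Lambda^{-1}$. The square of
their Hilbert transform was studied by Shonkwiler~\cite{Sh}, and a similar
identity, $C^2=-1$, is classical for the Calder\'on operator of
electromagnetism~\cite{C}. Conjugation was used to bound Steklov eigenvalues by
Hersch, Payne and Schiffer~\cite{HPS}, and then on forms in~\cite{YY,K}. Our
contribution is the observation that it proves discreteness itself.

\subsection{Organisation of the paper}
Section~\ref{prelim} lists the textbook facts we use and proves part (a) of
Theorem~\ref{main}. Parts (b) and (c) are proved in
Sections~\ref{compactness} and~\ref{minmax}. The last two sections contain the
eigenvalue inequalities.

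\section{Preliminaries}\label{prelim}

\subsection{Hodge decompositions}
We use duality, interpolation and Rellich's theorem for Sobolev spaces on
$\Sigma$. We also use the trace theorem: for integers $k\geqslant1$,
restriction $H^k(M)\to H^{k-1/2}(\Sigma)$ is bounded and has a bounded right
inverse preserving smoothness. For these facts see~\cite[Chapter~4]{T}. The
remaining tools are the following.

\begin{theorem}[Hodge decomposition, {\cite[Section 5.8]{T}}]\label{Hodge}
The space $\mH^p(\Sigma)$ is finite-dimensional and contains exactly one
representative of each class in $H^p_{\dR}(\Sigma)$. The Green operator $G$ of
the Hodge Laplacian of $\Sigma$ has order $-2$, and
$$
1=dG\delta+\delta Gd+\pi,
$$
where $\pi$ is the orthogonal projection onto harmonic forms.
\end{theorem}

\begin{theorem}[Helmholtz decomposition, {\cite[Section 2.4]{Sch}},
{\cite[Section 5.9]{T}}]\label{Helmholtz}
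Every smooth form $f$ on $M$ can be written as $f=d\alpha+\beta$, where
$\alpha,\beta$ are smooth, $i^*\alpha=0$, $\delta\beta=0$, and
$\|\beta\|_{H^k}\leqslant C_k\|f\|_{H^k}$ for all integers $k\geqslant0$.
\end{theorem}

\subsection{Properties of $\Lambda$}
The facts in this subsection are known, cf.~\cite{BS,K}, and we prove them
directly. If $\delta d\omega=0$, then~\eqref{Green} gives
\begin{equation}\label{energy}
(d\omega,d\eta)=(i_nd\omega,i^*\eta)\qquad\text{for all }\eta\in\Omega^p(M).
\end{equation}
Taking $\eta=\omega$, we see that $i^*\omega=0$ forces $d\omega=0$. Thus, among
solutions of $\delta d\omega=0$, the form $d\omega$ is a linear function of
$i^*\omega$. All elements of $\mL(\phi)$ are such solutions.

\begin{proposition}\label{order}
The operator $\Lambda$ is well defined, symmetric, non-negative and has
order~$1$. Moreover,
\begin{equation}\label{any}
\Lambda\, i^*\omega=i_nd\omega\qquad\text{whenever }\delta d\omega=0 .
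\end{equation}
\end{proposition}

\begin{proof}
Let $\eta$ be a smooth extension of $\phi\in\Omega^p(\Sigma)$. Apply
Theorem~\ref{Helmholtz} twice:
$$
d\eta=d\alpha+\beta,\qquad \eta-\alpha=d\alpha'+\omega .
$$
Then $i^*\omega=\phi$, and both $\omega$ and $d\omega=\beta$ are coclosed. So
$\omega\in\mL(\phi)$. By the preceding paragraph, $\Lambda$ is well defined and
satisfies~\eqref{any}. By~\eqref{energy}, it is symmetric and non-negative.

For an integer $k\geqslant1$, choose $\eta$ with
$\|\eta\|_{H^{k+1}}\leqslant C\|\phi\|_{H^{k+1/2}}$. Then
$$
\|\Lambda\phi\|_{H^{k-1/2}}\leqslant C\|\beta\|_{H^k}
\leqslant C'\|d\eta\|_{H^k}\leqslant C''\|\phi\|_{H^{k+1/2}} .
$$
Thus $\Lambda\colon H^s\to H^{s-1}$ is bounded for $s=\frac12+k$, by symmetry
and duality for $s=\frac12-k$, and by interpolation for all $s$.
\end{proof}

\begin{proposition}\label{kernel}
The kernel of $\Lambda$ in $\Omega^p(\Sigma)$ is $i^*\mH^p(M)$. It consists of
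all closed forms whose cohomology class lies in $i^*H^p_{\dR}(M)$.
\end{proposition}

\begin{proof}
If $\Lambda\phi=0$ and $\omega\in\mL(\phi)$, then $d\omega=0$
by~\eqref{energy}, so $\phi\in i^*\mH^p(M)$. Conversely, if $\phi$ has a closed
extension, then $\Lambda\phi=0$ by~\eqref{any}. Every exact form has a closed
extension, obtained by extending a primitive. Hence a closed form has one if
and only if its class comes from $M$.
\end{proof}

In particular $\Lambda$ kills exact forms. By symmetry its image is orthogonal
to them, and so is coclosed. Each class in $i^*H^p_{\dR}(M)$ contains exactly
one coclosed form, so the kernel in $\cC^p(\Sigma)$ has dimension $I_p$. This
proves Theorem~\ref{main}(a).

\section{Compactness of the resolvent}\label{compactness}

For $s\geqslant0$, let $X^s$ be the space of coclosed $p$-forms of class $H^s$
on $\Sigma$. The subspace $\cC^p(\Sigma)$ is dense in $X^s$, because
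$1-dG\delta$ is a projection of order $0$ onto coclosed forms.

\begin{lemma}\label{conjugate}
Let $q=n-2-p\geqslant0$. There is a subspace $U\subset\Omega^p(\Sigma)$ of
codimension at most $b_{n-p-1}$ such that for each $\phi\in U$ some
$\psi\in\Omega^q(\Sigma)$ satisfies
\begin{equation}\label{CR}
\star\Lambda\phi=\pm d\psi,\qquad \star\Lambda\psi=\pm d\phi,\qquad
(\Lambda\phi,\phi)=(\Lambda\psi,\psi).
\end{equation}
\end{lemma}

\begin{proof}
For $\omega\in\mL(\phi)$, the form $*d\omega$ is closed and depends linearly on
$\phi$. Let $U$ be the kernel of
$\phi\mapsto[*d\omega]\in H^{n-p-1}_{\dR}(M)$. For $\phi\in U$, write
$*d\omega=d\rho$ and put $\psi=i^*\rho$. Since
$\delta d\rho=\pm*dd\omega=0$, we have $\Lambda\psi=i_nd\rho$ by~\eqref{any}.
By~\eqref{stars}, the first two identities are the tangential and normal parts
of $*d\omega=d\rho$. By~\eqref{energy}, the third says that
$\|d\omega\|^2=\|d\rho\|^2$.
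\end{proof}

The next proposition is the key step.

\begin{proposition}\label{gain}
If $\phi\in X^0$ and $\Lambda\phi\in H^s$, $s\geqslant 0$, then
$\phi\in X^{s+1}$.
\end{proposition}

\begin{proof}
For $p=n-1$ we have $X^0=\mH^p(\Sigma)$, so assume $p\leqslant n-2$. The
operator $A=\delta G\star$ has order $-1$, and $T=A\Lambda$ has order $0$ and
kills exact forms. Let $\phi\in U$ be coclosed and let $\psi$ be as in
Lemma~\ref{conjugate}. Applying $\delta G$ to the first two identities
in~\eqref{CR}, we get
$$
T\phi=\pm(\psi-dG\delta\psi-\pi\psi),\qquad T\psi=\pm(\phi-\pi\phi).
$$
Apply $T$ to the first equality and substitute the second. For a sign
$\varepsilon=\varepsilon(n,p)$, this gives
$$
\phi-\varepsilon T^2\phi\in\mH^p(\Sigma)+T\mH^q(\Sigma).
$$
The space on the right is finite-dimensional, and $U$ has finite codimension.
Therefore $F=(1-\varepsilon T^2)\,\cC^p(\Sigma)$ is a finite-dimensional space
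of smooth forms. Since $F$ is closed in $L^2$ and $T^2$ is bounded on $L^2$,
density yields
\begin{equation}\label{parametrix}
\phi-\varepsilon(A\Lambda A)\Lambda\phi\in F\qquad\text{for all }\phi\in X^0 .
\end{equation}
It remains to note that $A\Lambda A$ has order $-1+1-1=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
By Proposition~\ref{order}, part (a) and density, $\Lambda\colon X^1\to X^0$ is
symmetric and non-negative. Let $\phi\in X^0$ belong to the domain of its
adjoint. Then there is $f\in X^0$ with $(\phi,\Lambda\chi)=(f,\chi)$ for all
$\chi\in\cC^p(\Sigma)$. Both sides vanish for exact $\chi$, so the equality
holds for all smooth $\chi$. This means that $\Lambda\phi=f$, and
Proposition~\ref{gain} gives $\phi\in X^1$. Hence $\Lambda$ is self-adjoint
with domain $X^1$. It is the closure of $\Lambda|_{\cC^p(\Sigma)}$, as
$\cC^p(\Sigma)$ is dense in $X^1$.

The bounded bijection $\Lambda+1\colon X^1\to X^0$ has a bounded inverse, which
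is compact on $X^0$ by Rellich's theorem. The statements about the spectrum
follow from the spectral theorem. Finally, if $\Lambda\phi=\sigma\phi$, then
repeated use of Proposition~\ref{gain} puts $\phi$ in every $H^s$, so $\phi$ is
smooth.
\end{proof}

\section{Min-max principle}\label{minmax}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
The argument is the usual one. If $i^*\hat\phi=\phi$ and $\omega\in\mL(\phi)$,
then~\eqref{energy} gives $d\omega\perp d(\hat\phi-\omega)$, whence
$$
\|d\hat\phi\|^2=(\Lambda\phi,\phi)+\|d(\hat\phi-\omega)\|^2 .
$$
So the minimum of the quotient over $\hat\phi$ is
$R(\phi)=(\Lambda\phi,\phi)/\|\phi\|^2$, and it is attained on $\mL(\phi)$. For
any $E$ of dimension $k-1$, the span of $\phi_1,\ldots,\phi_k$ contains a
non-zero $\phi\perp E$, and $R(\phi)\leqslant\sigma^{(p)}_k$. If
$E=\operatorname{span}(\phi_1,\ldots,\phi_{k-1})$, then expansion in eigenforms
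gives $R(\phi)\geqslant\sigma^{(p)}_k$ for all non-zero coclosed $\phi\perp E$,
with equality at $\phi_k$.

The inner minimum is attained for every other $E$ as well. Let $Q$ be the
orthogonal projection of $X^0$ onto $E^\perp$. Then $Q\Lambda Q-\Lambda$ is
bounded and symmetric, with values in the space $E+\Lambda E$ of smooth forms.
So $Q\Lambda Q$ is also self-adjoint with domain $X^1$ and has compact
resolvent, and its eigenforms are smooth by Proposition~\ref{gain}. Its lowest
eigenform in $E^\perp$ is a minimiser.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Proof of Theorem~\ref{comparison}}\label{CT}

For any $u\in\Omega^p(\Sigma)$, the form $\Lambda u$ is coclosed and orthogonal
to $\ker\Lambda$. Expand it in the eigenforms $\tilde\phi_j=\phi_{j+I_p}$.
Since $(\Lambda u,\tilde\phi_j)=\tilde\sigma^{(p)}_j(u,\tilde\phi_j)$, we obtain
\begin{equation}\label{expansion}
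(\Lambda u,u)=\sum_{j\geqslant1}
\frac{(\Lambda u,\tilde\phi_j)^2}{\tilde\sigma^{(p)}_j}.
\end{equation}

Choose $f\in\operatorname{span}(\tilde\phi_1,\ldots,\tilde\phi_k)$ of unit norm,
orthogonal to the first $k-1$ eigenforms of $L$ with positive eigenvalue. As
$\ker L\subset\ker\Lambda$, we also have $f\perp\ker L$. Hence $f=Lu$ for a
smooth $u$, and $(f,u)\leqslant1/\tilde\mu^{(p)}_k$.

We claim that $\Lambda u=f$ as well; a closely related identity appears
in~\cite[Section~3]{SS}. Let $\omega$ solve~\eqref{RS} and put
$\gamma=\delta d\omega=-d\delta\omega$. The form $i^*\gamma$ is exact and $f$ is
coclosed, so~\eqref{Green} gives
$$
0=(d\gamma,d\omega)=\|\gamma\|^2+(i^*\gamma,f)=\|\gamma\|^2 .
$$
The claim follows from~\eqref{any}. Now~\eqref{expansion} yields
$1/\tilde\sigma^{(p)}_k\leqslant(f,u)\leqslant1/\tilde\mu^{(p)}_k$. \qed

\section{Proof of Theorem~\ref{HPS}}

We combine Lemma~\ref{conjugate} with the dimension count of~\cite{HPS,YY,K}.
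Put $q=n-2-p$ and $N=I_p+m+r+b_{n-p-1}-1$. On the span of the first $N$
eigenforms of the Hodge Laplacian in $\cC^p(\Sigma)$, impose the following
conditions:
\begin{itemize}
\item $\phi\in U$;
\item $\phi\perp\phi_1,\ldots,\phi_{I_p+m-1}$;
\item $\star d\phi$ is orthogonal to the first $r-1$ eigenforms of $\Lambda$ in
degree $q$ with positive eigenvalue.
\end{itemize}
These are at most $N-1$ linear equations, so they have a solution with
$\|\phi\|=1$. Let $\psi$ be given by Lemma~\ref{conjugate}, so that
$\Lambda\psi=\pm\star d\phi$. Using~\eqref{expansion} in degree $q$, we conclude
that
$$
\tilde\sigma^{(p)}_m\leqslant(\Lambda\phi,\phi)=(\Lambda\psi,\psi)
\leqslant\frac{\|d\phi\|^2}{\tilde\sigma^{(q)}_r}
\leqslant\frac{\lambda'^{(p)}_N}{\tilde\sigma^{(q)}_r},
$$
which is the required inequality. \qed

\end{document}
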